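\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,bm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{innerremark}{Remark}[section]
\newenvironment{remark}{\begin{innerremark}}{\hfill$\triangle$\end{innerremark}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\ul}{\underline}
\newcommand{\cT}{\mathcal T}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\cPB}{\mathscr{P\!B}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Local WMCGs from a single tree]{Local wild mapping class groups and cabled braids from a single tree}
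\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Dou\c{c}ot, Rembado and Tamiozzo on pure local wild mapping class groups of classical type. After a change of signs, the fission trees of types $B$, $C$ and $D$ are the tree of type $A$ with one chain of nodes coloured. One computation then yields the product decomposition in all four types, without Dynkin diagrams or restricted root systems.

In type $A$, evaluating irregular types at a large real number identifies the group with the pure cabled braid group of the tree. Forgetting strands gives the inverse map.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General aim}

This article is about the description of pure local wild mapping class groups (WMCGs) found by Dou\c{c}ot, Rembado and Tamiozzo~\cite[Thmm.~3 and~4]{DRT}. The description has two parts. For a classical Lie algebra, the group is a product of pure braid groups of hyperplane arrangements, one for each node of a \emph{fission tree}. In type $A$, it is also the group of braids obtained by cabling along that tree.

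Our aim is to read both parts off one formula. An irregular type of classical type is a list of polynomials $(q_1,\dots,q_n)$, and its admissible deformations will be written as
\begin{equation}
\label{eq:formula}
	q'_i(x) = \sum_{l=1}^p c_{v_l(i)}\, x^l .
\end{equation}
Here $v_l(i)$ is the node of level $l$ on the $i$-th branch of the tree, and each constraint on the numbers $c_w$ involves only the children of one node. When $x$ is an indeterminate, \eqref{eq:formula} is the product decomposition. When $x$ is a large real number, it is the cabling of braids.

Below we recall the earlier proofs (\S~\ref{sec:background}), state the results (\S~\ref{sec:results}), and work out an example (\S~\ref{sec:example}).

\subsection{Wild braiding and fission trees}
\label{sec:background}

Boalch~\cite[Thm.~10.2]{Boa14} showed that wild character varieties form a local system of Poisson varieties over any admissible family of wild Riemann surfaces. Keeping the pointed surface fixed and moving only an irregular type $Q$, one gets an action of the fundamental group $\Gamma_Q$ of the space $\bm B_Q$ of admissible deformations. For generic $Q$ this is the pure braid group of the Lie algebra~\cite{Boa02}. For nongeneric $Q$ one expected cabled braids, an idea also mentioned by Ramis~\cite{Ram} (cf.~\cite[\S~1.2]{DRT}).

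The original proof of the product decomposition~\cite[\S\S~4--8]{DRT} attaches a chain of Levi subsystems to $Q$ and moves them into standard position in the Dynkin diagram. It then computes their kernels and restricted root systems, in turn for types $A$, $B/C$ and $D$. Components of low rank and triality need separate discussions. The restricted arrangements can also be classified by coloured graphs~\cite{Rem}; those of type $D$ are among the intermediate arrangements of~\cite[\S~6.4]{OT}.

The closest earlier work is by Boalch, Dou\c{c}ot and Rembado~\cite{BDR}. In type $A$, and allowing twisted irregular types, they describe $\bm B_Q$ by marking coefficients on the tree. The tree itself goes back to~\cite[App.~C]{Boa08}; see also~\cite{Boa24} for its description by truncations of $Q$. Dou\c{c}ot, Rembado and Yamakawa~\cite[\S\S~16--17]{DRY} construct further trees for the twisted types $BC$ and $D$, and factor the deformation spaces along their vertices.

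The cabling theorem is proved in~\cite[\S~9]{DRT}, and its nonpure version in~\cite{DR}. The pure case takes the multiplicativity of cabling from the theory of group operads~\cite[Lem.~5.2.4]{Yau}, and obtains injectivity by an argument about crossings.

\subsection{Main results and layout of the paper}
\label{sec:results}

For integers $k,r,s \geq 0$ put
\begin{align*}
	\Conf_k &= \{\, c \in \CC^k \mid c_i \neq c_j \text{ for } i \neq j \,\}, \\
	X_{r,s} &= \{\, c \in \CC^{r+s} \mid c_i \neq \pm c_j \text{ for } i \neq j, \text{ and } c_i \neq 0 \text{ for } i \leq r \,\},
\end{align*}
and
\[
	\PB_k = \pi_1(\Conf_k), \qquad \PB^{BC}_k = \pi_1(X_{k,0}), \qquad \PB^{BC,D}_{r,s} = \pi_1(X_{r,s}).
\]

We define $\bm B_Q$ and $\Gamma_Q$ in \S~\ref{sec:deformations}, and the fission tree $\cT_Q$ in \S~\ref{sec:trees}. Its nodes are green or blue, and large or small. In type $A$ they are all green; otherwise the blue nodes form a chain starting at the root. We write $k_v$ for the number of green children of a node $v$.

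\begin{maintheorem}[cf.~Thm.~\ref{thm:product}]
\label{thm:main_product}
Let $Q$ be an untwisted irregular type of type $A$, $B$, $C$ or $D$. Then $\Gamma_Q$ is a direct product, with one factor for each node $v$ of $\cT_Q$. The factor is $\PB_{k_v}$ if $v$ is green, and $\PB^{BC}_{k_v}$ if $v$ is blue, with one exception. In type $D$ the lowest blue node contributes $\PB^{BC,D}_{r,s}$, where $r$ and $s$ count its large and small children.
\end{maintheorem}

Conversely, Prop.~\ref{prop:converse} lists exactly which products occur. This recovers the converse statements of~\cite{DRT}, up to small provisos discussed in Rmk.~\ref{rmk:proviso}.

In \S~\ref{sec:cabling} we turn to the pure cabled braid group $\cPB(\cT_Q) \subseteq \PB_N$, where $N$ is the number of leaves.

\begin{maintheorem}[cf.~Thm.~\ref{thm:cabling}]
\label{thm:main_cabling}
In type $A$ there is an isomorphism $\Gamma_Q \simeq \cPB(\cT_Q)$. It sends a loop $t \mapsto Q_t$ to the braid traced by the distinct eigenvalues of $Q_t(R)$, for any large enough real number $R$. Moreover $\cPB(\cT_Q)$ is a retract of $\PB_N$.
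\end{maintheorem}

The last two assertions are not in~\cite{DRT}.

In type $A$, the coordinates~\eqref{eq:formula} are those of~\cite{BDR}, and we claim no novelty for them. What shortens the proof of Thm.~\ref{thm:main_product} is that the other types need no construction of their own. Once the leading coefficients of the $q_i$ are put in a half-plane, two truncations can be opposite only if both vanish. So the type-$A$ tree and its coordinates serve for every classical type, and types $B/C$ and $D$ differ only in which coordinates may vanish. No classification of Levi subsystems is used, and low rank plays no special role. (A half-plane also appears in~\cite[\S~4.2]{DRT}, to describe a fundamental domain for the Weyl group.)

For Thm.~\ref{thm:main_cabling}, the formula~\eqref{eq:formula} replaces both the operadic lemma and the argument about crossings. The ingredients are classical. Adding loops of different scales is the composition of the little discs operad~\cite{BV,May}, and the components of a reducible braid are commonly recovered by deleting strands~\cite{GM}. A related evaluation appears in~\cite{JKLT}, where one series is fixed and the variable runs along a circle; here the variable is fixed and the coefficients move.

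\subsubsection*{Conventions}

We write $\ul n = \{1,\dots,n\}$. All irregular types are untwisted. The only outside facts we use are the elementary ones in App.~\ref{sec:notions}. References to~\cite{DRT} follow its arXiv numbering.

\subsection{An example in all four types}
\label{sec:example}

Take $Q = (x^2 - x,\, x^2 + x,\, x,\, 0)$. The root of the tree has two children, $\{1,2\}$ and $\{3,4\}$, and each of them splits into two leaves. In every type the admissible deformations have the form
\[
	Q' = (ax^2 + bx,\; ax^2 + b'x,\; a'x^2 + cx,\; a'x^2 + c'x).
\]
The constraints are as follows.
\begin{center}
\begin{tabular}{c|ccc}
	& root & $\{1,2\}$ & $\{3,4\}$ \\ \hline
	$A$ & $a \neq a'$ & $b \neq b'$ & $c \neq c'$ \\
	$B/C$ & $a \neq 0$, \ $a' = 0$ & $b \neq b'$ & $c \neq 0$, \ $c' = 0$ \\
	$D$ & $a \neq 0$, \ $a' = 0$ & $b \neq b'$ & $c \neq \pm c'$
\end{tabular}
\end{center}
The coordinates forced to vanish belong to blue nodes.

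In type $A$, set $x = R \gg 0$. The four points $q'_i(R)$ then form two pairs. The pairs have diameter of order $R$, and lie at a distance of order $R^2$. A loop of $(a,a')$ braids the two pairs as cables, while loops of $(b,b')$ and $(c,c')$ braid the strands inside the cables.

\section{Admissible deformations and pure local WMCGs}
\label{sec:deformations}

Let $\mf g$ be a complex reductive Lie algebra, with Cartan subalgebra $\mf t$ and root system $\Phi$. Let $x$ be the inverse of a local coordinate at the marked point. An \emph{irregular type} is then a polynomial
\[
	Q = \sum_{l=1}^p A_l x^l, \qquad A_l \in \mf t .
\]
For $\alpha \in \Phi$ put $d_\alpha = \deg \alpha(Q)$, with $\deg 0 = 0$.

\begin{definition}[{\cite[Exmp.~10.1]{Boa14}, \cite[\S\S~2--3]{DRT}}]
The \emph{space of admissible deformations} of $Q$ is
\[
	\bm B_Q = \Bigl\{\, Q' = \sum_{l=1}^p A'_l x^l \Bigm| \deg \alpha(Q') = d_\alpha \text{ for all } \alpha \in \Phi \,\Bigr\} \subseteq \mf t^p .
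\]
The \emph{pure local WMCG} of $Q$ is $\Gamma_Q = \pi_1(\bm B_Q,Q)$.
\end{definition}

The condition on $\alpha$ says that $\alpha(A'_l) = 0$ for $l > d_\alpha$, and $\alpha(A'_l) \neq 0$ for $l = d_\alpha$. For $l \in \ul{p+1}$ let $\Phi_l = \{\alpha \in \Phi \mid d_\alpha < l\}$, and let $\Ker \Phi_l \subseteq \mf t$ be the common kernel of these roots. Sorting the conditions by $l$ gives
\begin{equation}
\label{eq:levels}
	\bm B_Q = \prod_{l=1}^p \bm B_l, \qquad
	\bm B_l = \{\, A' \in \Ker \Phi_l \mid \alpha(A') \neq 0 \text{ for } \alpha \in \Phi_{l+1} \setminus \Phi_l \,\}.
\end{equation}
Since $A_l \in \bm B_l$, the roots in $\Phi_{l+1} \setminus \Phi_l$ are exactly those roots of $\Phi_{l+1}$ which are not identically zero on $\Ker \Phi_l$.

\begin{remark}
This already gives the general results~\cite[Thmm.~1 and~2]{DRT}, by essentially their argument. If $\rk \Phi_{l+1} = \rk \Phi_l$, then $\bm B_l$ is a vector space, so at most $\rk \Phi$ factors have nontrivial fundamental group. If the rank rises by one, the removed hyperplanes coincide, and $\pi_1(\bm B_l) \simeq \ZZ$. If it rises by $\rk \Phi$, then $\Phi_l$ is empty and $\Phi_{l+1} = \Phi$, so $\pi_1(\bm B_l)$ is the pure $\mf g$-braid group. In semisimple rank at most two there are no other cases.
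\end{remark}

From now on $\mf g$ is $\mf{gl}_n$ (type $A$), or one of $\mf{so}_{2n+1}$, $\mf{sp}_{2n}$, $\mf{so}_{2n}$ with $n \geq 2$ (types $B$, $C$, $D$). Thus $\mf t = \CC^n$, and $Q = (q_1,\dots,q_n)$ with $q_i \in x\CC[x]$. Passing from $\mf{sl}_n$ to $\mf{gl}_n$ only multiplies $\bm B_Q$ by the vector space of scalar irregular types, so $\mf{sl}_n$ is covered too.

\section{Fission trees}
\label{sec:trees}

\subsection{Signs}

For a polynomial $q$, let $q^{\geq l}$ be the sum of its terms of degree at least $l$. It is either zero or has the same leading coefficient as $q$.

In types $B$, $C$ and $D$, changing the sign of a coordinate of $\CC^n$ preserves $\Phi$, and so changes $\bm B_Q$ by a linear isomorphism. Hence we may assume that the leading coefficient of every nonzero $q_i$ has argument in $(-\pi/2,\pi/2]$. No two such coefficients are opposite, so
\begin{equation}
\label{eq:signs}
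	q_i^{\geq l} + q_j^{\geq l} = 0 \quad \Longleftrightarrow \quad q_i^{\geq l} = q_j^{\geq l} = 0 .
\end{equation}

\subsection{One tree for all types}

\begin{definition}
\label{def:tree}
For $l \in \ul{p+1}$, let $J_l$ be the set of classes of the equivalence relation $q_i^{\geq l} = q_j^{\geq l}$ on $\ul n$, and let $v_l(i) \in J_l$ be the class of $i$. The \emph{fission tree} $\cT_Q$ has set of nodes $\coprod_l J_l$, and the parent of $v_l(i)$ is $v_{l+1}(i)$. A node $v$ is \emph{large} if $|v| \geq 2$, and \emph{small} otherwise.

In types $B$ and $C$, the node $v_l(i)$ is \emph{blue} if $q_i^{\geq l} = 0$. In type $D$, it is blue if $q_i^{\geq l} = 0$ and it is large. All other nodes, including all nodes in type $A$, are \emph{green}.
\end{definition}

The leaves are the elements of $J_1$, and the root is the only element of $J_{p+1}$. There is at most one blue node on each level, and the parent of a blue node is blue. Outside type $A$ the root is blue.

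\begin{lemma}
\label{lem:roots}
The set $\Phi_l$ consists of the roots $e_i - e_j$ with $v_l(i) = v_l(j)$, together with all the roots whose indices lie in the blue node of level $l$, if there is one.
\end{lemma}

\begin{proof}
A root lies in $\Phi_l$ if and only if it kills $(q_1^{\geq l},\dots,q_n^{\geq l})$. For $e_i - e_j$ this means $v_l(i) = v_l(j)$. For $e_i$ or $2e_i$, which occur only in types $B/C$, it means that $v_l(i)$ is blue. For $e_i + e_j$ it means, by~\eqref{eq:signs}, that both truncations vanish. As $i \neq j$, this says that $i$ and $j$ lie in a blue node.
\end{proof}

\begin{remark}
By Lem.~\ref{lem:roots}, $\Phi_l$ is the direct sum of a system $A_{|v|-1}$ for each green node $v \in J_l$, and of a system $B_{|v|}$, $C_{|v|}$ or $D_{|v|}$ for the blue one. The small green nodes are the trivial summands $A_0$, and parents are given by inclusion. This is how the nodes, colours and sizes are defined in~\cite[\S\S~6--8]{DRT}, after a signed permutation of the coordinates. So Def.~\ref{def:tree} recovers the fission tree in type $A$, the bichromatic tree in type $B/C$, and the generalised tree in type $D$.
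\end{remark}

\section{\texorpdfstring{Types $A$, $B/C$ and $D$}{Types A, B/C and D}}
\label{sec:types}

\subsection{Deformation spaces and fundamental groups}

Attach to each node $v$ the space
\[
	X_v =
	\begin{cases}
		\Conf_{k_v} & \text{if $v$ is green,} \\
		X_{k_v,0} & \text{if $v$ is blue, and has a blue child or the type is $B/C$,} \\
		X_{r,s} & \text{if $v$ is the lowest blue node in type $D$.}
	\end{cases}
\]
In the last line $r$ and $s$ are the numbers of large and small children of $v$. The coordinates of $X_v$ are indexed by the green children of $v$ (large ones first in the last line). For a leaf, $X_v$ is a point.

\begin{theorem}
\label{thm:product}
Formula~\eqref{eq:formula}, with $c_w = 0$ for blue nodes $w$, defines a homeomorphism $\prod_v X_v \simeq \bm B_Q$. In particular $\Gamma_Q \simeq \prod_v \pi_1(X_v)$.
\end{theorem}

\begin{proof}
Fix $l \in \ul p$. By Lem.~\ref{lem:roots}, a vector lies in $\Ker \Phi_l$ if and only if its entries have a common value $c_w$ on each node $w \in J_l$, with $c_w = 0$ if $w$ is blue. (In type $D$, a blue node contains two indices $i \neq j$, and $e_i + e_j$ forces $2c_w = 0$.) So the $c_w$ with $w$ green are linear coordinates on $\Ker \Phi_l$.

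By~\eqref{eq:levels}, we must remove the zeros of those roots of $\Phi_{l+1}$ which are nonzero forms in these coordinates. By Lem.~\ref{lem:roots} again, the indices of any such root lie in a single node $v \in J_{l+1}$. The resulting condition only involves the children of $v$, so we can treat each $v$ separately.

If $v$ is green, so are its children. The roots are the $e_i - e_j$, and they require $c_w \neq c_{w'}$ for distinct children $w,w'$.

If $v$ is blue, the roots $e_i \pm e_j$ with $i,j$ in distinct green children $w,w'$ require $c_w \neq \pm c_{w'}$. Every other root restricts to zero or to a multiple of a single coordinate. For a green child $w$, the condition $c_w \neq 0$ arises in exactly three ways, where $i \in w$:
\begin{enumerate}
	\item from $e_i$ or $2e_i$, if the type is $B/C$;
	\item from $e_i \pm e_j$ with $j$ in a blue child of $v$, if there is one;
	\item from $e_i + e_j$ with $j \in w \setminus \{i\}$, if $w$ is large.
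\end{enumerate}

In all cases these are the conditions defining $X_v$. Hence $\bm B_l \simeq \prod_{v \in J_{l+1}} X_v$, and we take the product over $l$.
\end{proof}

This proves Thm.~\ref{thm:main_product}.

\subsection{The groups that occur}

Given integers $m,h \geq 0$, $a_1,\dots,a_m \geq 2$ and $b_1,\dots,b_h \geq 1$, put
\[
	G^A = \prod_{i=1}^m \PB_{a_i}, \qquad G^{BC} = \prod_{j=1}^h \PB^{BC}_{b_j}.
\]

\begin{proposition}
\label{prop:converse}
As $n$ and $Q$ vary, the pure local WMCGs are, up to isomorphism, exactly the following groups:
\begin{enumerate}
	\item in type $A$, all the groups $G^A$;
	\item in type $B$ or $C$, the groups $G^A \times G^{BC}$ with $m = 0$ or $h \geq 1$;
	\item in type $D$, the groups $G^A \times G^{BC} \times \PB^{BC,D}_{r,s}$ with $m = 0$ or $h + r \geq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Outside type $A$, suppose that a green node has two or more children. The highest green node on its branch is then a large child of a blue node, and so contributes to $h$ or to $r$. By Thm.~\ref{thm:product}, every $\Gamma_Q$ is therefore on the list.

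For (1), let $L$ consist of $0$ and of the monomials $kx^i$, with $i \in \ul m$ and $1 \leq k < a_i$. In the tree of $L$, the node of level $i+1$ containing the entry $0$ has $a_i$ children. No other node branches, so we get $G^A$.

For (2) and (3), start from the monomials $kx^{m+1+j}$, with $j \in \ul h$ and $1 \leq k \leq b_j$. In type $D$ with $2r+s \geq 2$, append the monomials $kx^{m+1}$ for $1 \leq k \leq r+s$, taking them twice if $k \leq r$. In all other cases append two zeros, noting that $\PB^{BC,D}_{r,s}$ is trivial when $2r+s < 2$. The blue node of level $m+2+j$ then has a blue child and $b_j$ green children. In type $D$, the blue node of level $m+2$ contributes $\PB^{BC,D}_{r,s}$. All remaining factors are trivial.

Finally, if $m \geq 1$, the hypothesis provides a nonzero entry $q$ which has degree greater than $m+1$ or was taken twice. Replace it by the list $q + L$. This grafts the tree of $L$ onto a green node of level $m+1$. It adds the factor $G^A$ and changes no other factor.
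\end{proof}

\begin{remark}
\label{rmk:proviso}
The converse in~\cite[Thm.~7.2]{DRT} is stated without the proviso in (2), but the proviso is needed: $\PB_3$ does not occur in type $B/C$. Indeed, the abelianisations of $\PB_a$ and $\PB^{BC}_b$ have ranks $\binom a2$ and $b^2$. A group in (2) whose abelianisation has rank three must have a factor $\PB^{BC}_1 \simeq \ZZ$, and hence is $\ZZ^3$. But $\PB_3$ is not abelian.

Part (3) contains the converse in~\cite[Thm.~8.2]{DRT}: any group of type $B/C$, times any $\PB^{BC,D}_{r,s}$, occurs in type $D$. In the lists above, $n$ can be raised at will by repeating a suitable entry, except for the type-$D$ list $(x,2x,\dots,sx)$. So the low ranks which we allow are only used for the generic irregular types of $\mf{so}_4$ and $\mf{so}_6$.
\end{remark}

\section{Pure cabled braid groups}
\label{sec:cabling}

\subsection{Pure cabling}

For a totally ordered finite set $J$, write $\Conf_J \subseteq \CC^J$ for its configuration space, and $\PB_J$ for the pure braid group. All loops in $\Conf_J$ will be based at real, increasing configurations. These form a convex set, so any such loop defines an element of $\PB_J$, and homotopies may move the base point within this set. Forgetting strands gives a morphism $\PB_J \to \PB_I$ for each $I \subseteq J$.

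Let $\phi \colon J \to K$ be an order-preserving surjection, and put $k_v = |\phi^{-1}(v)|$. The \emph{cabling map} of~\cite[\S~9]{DRT} is
\[
	\gamma \colon \PB_K \times \prod_{v \in K} \PB_{k_v} \longrightarrow \PB_J, \qquad
	\gamma\bigl(\sigma;(\tau_v)_v\bigr) = \sigma\langle (k_v)_v \rangle \cdot \bigoplus_{v} \tau_v .
\]
Here $\sigma\langle (k_v)_v \rangle$ is obtained by replacing the strand $v$ of $\sigma$ by $k_v$ parallel copies, and $\bigoplus_v \tau_v$ by placing the braids $\tau_v$ side by side.

Represent $\sigma$ by a loop $(z_v)_{v \in K}$, and each $\tau_v$ by a loop $(c_w)_{w \in \phi^{-1}(v)}$. Say that $c$ is \emph{small} for $z$ if
\begin{equation}
\label{eq:small}
	2\,|c_w(t)| < |z_v(s) - z_{v'}(s)| \qquad \text{for all } w \in J, \ v \neq v' \in K, \ s,t \in [0,1].
\end{equation}
This can always be arranged by rescaling $c$.

\begin{lemma}
\label{lem:cabling}
If $c$ is small for $z$, then $\gamma\bigl(\sigma;(\tau_v)_v\bigr)$ is represented by the loop
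\begin{equation}
\label{eq:sum}
	y_w(t) = z_{\phi(w)}(t) + c_w(t), \qquad w \in J .
\end{equation}
The map $\gamma$ is a group morphism, and it has a left inverse given by forgetting strands.
\end{lemma}

\begin{proof}
By~\eqref{eq:small}, the formula $(s,t) \mapsto \bigl(z_{\phi(w)}(s) + c_w(t)\bigr)_w$ maps the unit square to $\Conf_J$, and its corners to a real, increasing configuration. The horizontal sides represent $\sigma\langle (k_v)_v \rangle$, and the vertical sides represent $\bigoplus_v \tau_v$. So the diagonal $y$ represents their product.

Formula~\eqref{eq:sum} commutes with concatenation of loops, and~\eqref{eq:small} can be arranged for the concatenated loops. Hence $\gamma$ is a morphism.

Keep only the strands of $y$ in $\phi^{-1}(v)$. The homotopy $\lambda z_v + c_w$, with $\lambda \in [0,1]$, shows that the result is $\tau_v$. Now keep instead one strand $w(v)$ in each fibre. The homotopy $z_v + \lambda c_{w(v)}$ stays in $\Conf_K$ by~\eqref{eq:small}, and shows that the result is $\sigma$.
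\end{proof}

\subsection{Evaluation of irregular types}

Let $Q$ be of type $A$, and choose any order on the children of each node. Ordering each level $J_l$ lexicographically makes the parent maps $\phi \colon J_l \to J_{l+1}$ order-preserving. Given $\beta = (\beta_v)_v \in \prod_v \PB_{k_v}$, define braids $\beta^{(l)} \in \PB_{J_l}$ by
\begin{equation}
\label{eq:recursion}
	\beta^{(p+1)} = 1, \qquad \beta^{(l)} = \gamma\bigl(\beta^{(l+1)};(\beta_v)_{v \in J_{l+1}}\bigr).
\end{equation}

\begin{definition}[{\cite[Def.~9.1]{DRT}}]
The \emph{pure cabled braid group} $\cPB(\cT_Q) \subseteq \PB_{J_1}$ is the set of all the braids $\beta^{(1)}$.
\end{definition}

As $\bm B_Q$ is path-connected, we may move its base point so that the coordinates $c_w$ of the children of each node are real and increasing. Thm.~\ref{thm:product} then identifies $\Gamma_Q$ with $\prod_v \PB_{k_v}$. For $Q' \in \bm B_Q$ and a leaf $u$, write $q'_u$ for the common value of the polynomials $q'_i$ with $i \in u$.

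\begin{theorem}
\label{thm:cabling}
The map $\beta \mapsto \beta^{(1)}$ is an isomorphism $\Gamma_Q \simeq \cPB(\cT_Q)$, and its inverse extends to a morphism $\PB_{J_1} \to \Gamma_Q$. If $\beta$ is the class of a loop $t \mapsto Q_t$, then $\beta^{(1)}$ is the class of the loop $t \mapsto \bigl(q_{t,u}(R)\bigr)_{u \in J_1}$, for every large enough real number $R$.
\end{theorem}

\begin{proof}
By Lem.~\ref{lem:cabling}, each step of~\eqref{eq:recursion} is a morphism, whose inputs are recovered from $\beta^{(l)}$ by forgetting strands. So $\beta \mapsto \beta^{(1)}$ is a morphism with a left inverse $\PB_{J_1} \to \Gamma_Q$. Its image is $\cPB(\cT_Q)$ by definition.

Let $c_w(t)$ be the coordinates of $Q_t$. For $w \in J_l$ and $i \in w$ put $z_w(t) = q_{t,i}^{\geq l}(R)$. Then $z_w = 0$ at the root, and elsewhere~\eqref{eq:formula} gives
\[
	z_w = z_{\phi(w)} + R^l c_w .
\]
If $v \neq v'$ lie in $J_{l+1}$, then $z_v(t) - z_{v'}(t)$ is a polynomial in $R$ whose coefficients are continuous in $t$. By admissibility its degree does not depend on $t$, and it is at least $l+1$. By compactness of $[0,1]$, the loop $(R^l c_w)_{w \in J_l}$ is therefore small for $(z_v)_{v \in J_{l+1}}$ once $R$ is large. Descending from the root, Lem.~\ref{lem:cabling} shows that $(z_w)_{w \in J_l}$ represents $\beta^{(l)}$. The case $l = 1$ is the last assertion.
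\end{proof}

This proves Thm.~\ref{thm:main_cabling}.

\section{Outlook}

We have only treated pure groups and untwisted irregular types; see~\cite{DR,BDR,DRY} for the other cases. Nor have we addressed the conjectural operadic description beyond type $A$~\cite[Conj.~9.1]{DRT}. Formula~\eqref{eq:formula} can be evaluated at a large real number in every classical type, and it would be interesting to know whether the resulting maps are the compositions of the conjectured operad.

\appendix

\section{Standard notions and notation}
\label{sec:notions}

\subsection*{About root systems}

Let $e_1,\dots,e_n$ be the coordinate functions on $\CC^n$. Up to sign, and with $i \neq j$, the roots are $e_i - e_j$ in type $A$, and $e_i \pm e_j$ in type $D$. Types $B$ and $C$ have the roots of type $D$, together with the $e_i$ and the $2e_i$ respectively. The \emph{indices} of a root are the subscripts occurring in it. The \emph{rank} of a set of roots is the dimension of its span.

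\subsection*{About hyperplane complements}

The complement of $k$ distinct hyperplanes in a complex vector space is path-connected, and its first homology group is $\ZZ^k$~\cite[Ch.~5]{OT}. The latter fact is only used in Rmk.~\ref{rmk:proviso}. The \emph{pure $\mf g$-braid group} is the fundamental group of the complement of all root hyperplanes in $\mf t$. A subgroup is a \emph{retract} if its inclusion has a left inverse which is a group morphism.

\end{document}
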